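# The exact smoothness of O'Hara's knot energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all pairs $(k,\theta)$ for which O'Hara's energy $E^{\alpha,p}$ is of class $C^{k,\theta}$ on its energy space. For $p=1$, which includes the Möbius energy, it is real analytic. For integers $p\ge2$ its order of smoothness is exactly $4+\alpha-1/p$. For non-integer $p$ the order is $\min\{2p,\,4+\alpha-1/p\}$. All endpoint cases are decided. We also extend the Kawakami–Nagasawa estimates for the first two variations of the density to the optimal range of orders and to arbitrary parametrizations. Finally, we show that the Hessian of the energy contains a term, supported on antipodal pairs, that the pointwise second variation does not detect.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and $n\ge2$. Throughout,
$$p\ge1,\qquad 2\le\alpha p<2p+1,\qquad q=2p,\qquad \sigma=\frac{\alpha p-1}{2p}\in(0,1).$$
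For a closed curve $\gamma:\mathbb T\to\mathbb R^n$, write $v=|\gamma'|$ for its speed, $L$ for its length and $d_\gamma$ for its intrinsic distance. O'Hara's energy [O] is
$$E(\gamma)=E^{\alpha,p}(\gamma)=\iint_{\mathbb T^2}G\big(\gamma(y)-\gamma(x),d_\gamma(x,y)\big)\,v(x)v(y)\,dx\,dy,\qquad G(z,d)=\big(|z|^{-\alpha}-d^{-\alpha}\big)^p .$$

Let $A=W^{\sigma,q}(\mathbb T)\cap L^\infty(\mathbb T)$. This is a Banach algebra with the norm
$$\|u\|_A=\|u\|_\infty+[u],\qquad [u]^q=\iint_{\mathbb T^2}\frac{|u(x)-u(y)|^q}{|x-y|_{\mathbb T}^{1+\sigma q}}\,dx\,dy .$$
Let $X$ be the space of Lipschitz curves with $\gamma'\in A^n$, normed by $\|\gamma\|_\infty+\|\gamma'\|_A$. Let $\mathcal U\subset X$ be the open set of bi-Lipschitz embeddings. By Blatt [B1], an embedded unit-speed curve has finite energy exactly when it lies in $\mathcal U$.

For $k\in\mathbb N_0$ and $\theta\in[0,1]$, a map is *of class $C^{k,\theta}$* if it is $k$ times continuously Fréchet differentiable and its $k$-th derivative is locally $\theta$-Hölder. We set $C^{k,0}=C^k$.

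### Previous results

Kawakami and Nagasawa [KN] proved $L^1$, weighted $L^\infty$ and continuity estimates for the density of $E$ and its first two pointwise variations at arclength-parametrized curves. This extended work of Ishizeki and Nagasawa [IN] on the Möbius energy $E^{2,1}$.

For the functional itself, the following is known.

- $E^{\alpha,1}$ is $C^1$, by Blatt and Reiter [BR] for $2<\alpha<3$ and by Blatt, Reiter and Schikorra [BRS] for $\alpha=2$.
- The differential of $E^{2,1}$ is locally Lipschitz on slightly smaller Sobolev spaces, by Reiter and Schumacher [RS].
- $E^{\alpha,p}$ is $C^1$ for $\alpha p>2$, by Matt, Steenebrügge and von der Mosel [MSM]. To our knowledge, this is the best previous result for $p>1$.

Freches, Schumacher, Steenebrügge and von der Mosel [FSSM] restrict their gradient flow theorem to subfamilies of knot energies because Lipschitz estimates for the differential were not available in general. For $p=1$, analyticity on spaces of smoother curves underlies Blatt's Łojasiewicz–Simon inequality [B2]. Döhrer and Freches [DF] proved that the Hilbert-case tangent-point energies are analytic on their energy spaces, and remarked that this seems harder for $E^{\alpha,1}$.

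### New results

Put
$$r_*=4+2\sigma=4+\alpha-\tfrac1p\in(4,6).$$

**Theorem 1 (exact smoothness).** *If $p=1$, then $E$ is real analytic on $\mathcal U$. If $p>1$, then $E$ is of class $C^{k,\theta}$ on $\mathcal U$ if and only if both of the following hold:*

- **(I)** *$k+\theta\le r_*$, with strict inequality when $r_*=5$;*
- **(II)** *either $p\in\mathbb N$, or $k<2p$ and $k+\theta\le2p$.*

*If $p>1$ and one of these conditions fails, then $E$ is not $C^{k,\theta}$ on any neighbourhood of any smooth curve in $\mathcal U$.*

In particular, every $E^{\alpha,p}$ is $C^2$, including the scale-invariant ones with $\alpha p=2$. So all of them have locally Lipschitz differentials. Three examples illustrate the thresholds:

- $E^{2,2}$ is $C^{5,1/2}$ and no better.
- $E^{3/2,2}$ is $C^{4,\theta}$ for every $\theta<1$, but not $C^{4,1}$.
- $E^{2,3/2}$ is $C^{2,1}$, but not $C^3$.

Next we extend the main theorem of [KN]. Fix $b\in[\frac12,1)$ and let $\Omega=\mathbb T\times(0,b]$. For $(x,w)\in\Omega$ define
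$$\ell(x,w)=\int_x^{x+w}v,\qquad \mathcal M(\gamma)(x,w)=G\big(\gamma(x+w)-\gamma(x),\ell(x,w)\big)\,v(x)v(x+w).$$
We use three settings. In the table, $\beta\in(0,1]$, $h^{0,\beta}$ is the little Hölder space, and $C_b$ denotes bounded continuous functions.

| Setting | Algebra $A$ | $\mu$ | Target $Z$ |
|---|---|---|---|
| (S) | $W^{\sigma,q}\cap L^\infty$ | $\alpha/2$ | $L^1(\Omega)$ |
| (H) | $C^{0,\beta}$ | $\beta$ | $C_b(\Omega)$ |
| (C) | $h^{0,\beta}$ if $\beta<1$, and $C^1$ if $\beta=1$ | $\beta$ | $C(\overline\Omega)$ |

In each setting, $X$ and $\mathcal U$ are defined from $A$ as above. Outside Theorem 2 and Section 2 we use (S) unless stated otherwise. Call $\gamma$ *$K$-bounded* if $\|\gamma'\|_A\le K$ and $|\gamma(x)-\gamma(y)|\ge|x-y|_{\mathbb T}/K$.

**Theorem 2 (variations of all orders).** *In each setting, the map $\gamma\mapsto w^{(\alpha-2\mu)p}\mathcal M(\gamma)$ from $\mathcal U$ to $Z$ is of class $C^{k,\theta}$ whenever (II) holds. It is real analytic if $p\in\mathbb N$.*

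*Let $0\le k<2p$, or let $k\ge0$ be arbitrary if $p\in\mathbb N$. Then every $K$-bounded $\gamma$ satisfies*
$$\big\|w^{(\alpha-2\mu)p}D^k\mathcal M(\gamma)[h_1,\dots,h_k]\big\|_Z\le C^{k+1}k!\prod_{i=1}^k\|h_i'\|_A,\tag{1}$$
*where $C=C(K,\alpha,p,\beta,b,n)$. In setting (C) with $\beta<1$, these functions vanish at $w=0$.*

*The range of $k$ is optimal. If $p\notin\mathbb N$ and $k\ge2p$, there are smooth $\gamma\in\mathcal U$ and $h$ such that $t\mapsto\mathcal M(\gamma+th)(x,w)$ has no $k$-th derivative at $0$ for all $(x,w)$ in a nonempty open set.*

For unit-speed $\gamma$, $b=\frac12$ and $k\le2$, the functions $D^k\mathcal M$ are the densities $\mathscr M,\mathscr G,\mathscr H$ of [KN] on one half of $\mathbb T^2$. The other half follows by symmetry, and (1) gives their three estimates. Continuity at the antipodal set $w=\frac12$ must be understood one-sidedly, since the variation of $d_\gamma$ generally jumps there. This jump contributes to the Hessian. Put
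$$\widetilde E(\gamma)=2\int_{\mathbb T}\int_0^{1/2}\mathcal M(\gamma)\,dw\,dx .$$
By Theorem 2, the derivatives of $\widetilde E$ are the integrals of the pointwise variations.

**Theorem 3 (the Hessian).** *Let $\gamma\in\mathcal U$ have unit speed. For $h\in X$ set*
$$z(x)=\gamma(x+\tfrac12)-\gamma(x),\qquad \eta_h(x)=\int_x^{x+1/2}\gamma'\cdot h'-\frac12\int_{\mathbb T}\gamma'\cdot h' .$$
*Then $DE(\gamma)=D\widetilde E(\gamma)$, and*
$$D^2E(\gamma)[h_1,h_2]=D^2\widetilde E(\gamma)[h_1,h_2]-2^{\alpha+2}\alpha p\int_{\mathbb T}\big(|z|^{-\alpha}-2^\alpha\big)^{p-1}\eta_{h_1}\eta_{h_2}\,dx .$$

On constant-speed curves, $E=\widetilde E$. For integers $p\ge2$, the energy therefore agrees on those curves with an analytic function, although it is only finitely differentiable on $\mathcal U$.

The two conditions in Theorem 1 have different origins. Condition (II) comes from the smoothness of the $L^q$-norm. Condition (I) comes from the corner of $d_\gamma$ at antipodal pairs.

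## 2. Proof of Theorem 2

We write the density as a power of the Hilbert norm of an analytic map. The arc–chord identity used for this appears in [B1] and is central in [KN]. Representing an energy through the norm of an analytic map is also the strategy of [DF].

Let $H=L^2([0,1]^2;\mathbb R^n)$. In settings (S), (H), (C), let $Y$ be $L^q(\Omega;H)$, $C_b(\Omega;H)$, $C(\overline\Omega;H)$, respectively. Define
$$\Lambda u(x,w)(t_1,t_2)=w^{-\mu}\big(u(x+t_1w)-u(x+t_2w)\big).$$

The linear map $\Lambda:A^n\to Y$ is bounded. In (S), Jensen's inequality and the substitution $y=|t_1-t_2|w$ give
$$\|\Lambda u\|_Y^q\le\int_0^1\!\!\int_0^1|t_1-t_2|^{\alpha p-1}\,dt_1dt_2\int_0^1\!\!\int_{\mathbb T}\frac{|u(x+y)-u(x)|^q}{y^{\alpha p}}\,dx\,dy\le[u]^q,$$
because $\alpha p=1+\sigma q$. In (H) the bound is immediate. In (C) with $\beta<1$, $\Lambda u\to0$ uniformly as $w\to0$. In (C) with $\beta=1$, we have $\Lambda u=\int_{t_2}^{t_1}u'(x+tw)\,dt$, which is continuous up to $w=0$.

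**Lemma 4.** *Let $\tau=\gamma'/v$. There is a real analytic map $\Phi:\mathcal U\to Y$ of the form $\Phi(\gamma)=W\Lambda\tau$, with a scalar function $W>0$, such that*
$$w^{(\alpha-2\mu)p}\mathcal M(\gamma)=|\Phi(\gamma)|_H^q.\tag{2}$$
*If $\gamma$ is $K$-bounded, then $h\mapsto\Phi(\gamma+h)$ extends holomorphically to complex $h$ with $\|h'\|_A<\rho$, and is bounded there by $C$. Here $\rho$ and $C$ depend only on $K$ and the fixed parameters.*

*Proof.* Put
$$\kappa=\Big|\int_0^1\gamma'(x+tw)\,dt\Big|,\qquad\lambda=\int_0^1v(x+tw)\,dt .$$
The chord and the arc have lengths $w\kappa$ and $w\lambda$. Since $|\tau|=1$,
$$\lambda^2-\kappa^2=\frac12\int_0^1\!\!\int_0^1|\tau(x+t_1w)-\tau(x+t_2w)|^2\,v(x+t_1w)v(x+t_2w)\,dt_1dt_2 .$$
Moreover,
$$\kappa^{-\alpha}-\lambda^{-\alpha}=(\lambda^2-\kappa^2)\Psi,\qquad\Psi=\frac\alpha2\int_0^1\big((1-t)\kappa^2+t\lambda^2\big)^{-1-\alpha/2}dt>0 .$$
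Hence (2) holds with
$$W=\Big(\tfrac12\Psi\,v(x+t_1w)v(x+t_2w)\Big)^{1/2}\big(v(x)v(x+w)\big)^{1/q}.$$

Let $\gamma$ be $K$-bounded. Then $1/K\le v\le K$, so $\|v^{\pm1}\|_A\le C$. Extend the dot product complex bilinearly and put $\omega=v^{-2}(2\gamma'\cdot h'+h'\cdot h')$. For small $\rho$ we have $\|\omega\|_A\le\frac12$. By the binomial series in the Banach algebra $A$,
$$v_{\gamma+h}=v(1+\omega)^{1/2}\quad\text{and}\quad\tau_{\gamma+h}=(\gamma'+h')v^{-1}(1+\omega)^{-1/2}$$
are bounded holomorphic functions of $h$, with values in the complexifications of $A$ and $A^n$.

The factor $W$ is a fixed real analytic function on $(0,\infty)^6$, evaluated at
$$\kappa^2,\quad\lambda,\quad v(x),\quad v(x+w),\quad v(x+t_1w),\quad v(x+t_2w).$$
These six functions depend holomorphically on $h$ in the supremum norm on $\Omega\times[0,1]^2$. In (H) and (C) they are continuous on the closure of that set. At $h=0$ they take values in an interval $[1/C,C]$, because $\kappa\ge(1-b)/K$. For $\|h'\|_A<\rho$ they move by at most $C\rho$.

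The analytic function extends holomorphically to a complex neighbourhood of $[1/C,C]^6$. For small $\rho$, the factor $W$ is therefore bounded and holomorphic in $h$ with respect to the supremum norm. Multiplying by $\Lambda\tau_{\gamma+h}$ proves the lemma. ∎

Write $q=k_0+\theta_0$ with $k_0\in\mathbb N$ and $\theta_0\in(0,1]$. The next lemma is a form of the classical smoothness of $L^q$-norms; compare [BF].

**Lemma 5.** *The map $F\mapsto|F|_H^q$ from $Y$ to $Z$ is of class $C^{k_0,\theta_0}$. For $j\le k_0$, its $j$-th derivative has norm at most $C\|F\|_Y^{q-j}$.*

*Proof.* The function $\mathcal N(z)=|z|_H^q$ satisfies $\|D^j\mathcal N(z)\|\le C_j|z|^{q-j}$ for $z\ne0$ and all $j$. Hence $\mathcal N\in C^{k_0}(H)$. Distinguishing the cases $|y|\le|z|/2$ and $|y|>|z|/2$ gives
$$\|D^{k_0}\mathcal N(z+y)-D^{k_0}\mathcal N(z)\|\le C|y|^{\theta_0}.$$
By Taylor's formula, for $j\le k_0$,
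$$\Big\|D^j\mathcal N(z+y)-\sum_{i=0}^{k_0-j}\frac1{i!}D^{j+i}\mathcal N(z)[y^i]\Big\|\le C|y|^{q-j}.\tag{3}$$
For $F\in Y$, let $\mathcal N_j(F):Y^j\to Z$ be the multilinear map given pointwise by $D^j\mathcal N(F)$. Hölder's inequality in (S), or taking suprema in (H) and (C), gives $\|\mathcal N_j(F)\|\le C\|F\|_Y^{q-j}$. In the same way, (3) holds for the maps $\mathcal N_j$ with $Y$-norms. Thus $D\mathcal N_j=\mathcal N_{j+1}$ for $j<k_0$, and $\mathcal N_{k_0}$ is $\theta_0$-Hölder. ∎

*Proof of Theorem 2.* If $p\in\mathbb N$, the right side of (2) is the continuous polynomial $\langle\Phi,\Phi\rangle_H^p$. It has a bounded holomorphic extension to $\|h'\|_A<\rho$. Cauchy's estimates give (1).

If $p\notin\mathbb N$, the regularity and (1) follow from Lemmas 4 and 5 and the chain rule.

In (C) with $\beta<1$, the map takes values in the closed subspace of functions vanishing at $w=0$. So do its derivatives.

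For optimality, let $\gamma\in\mathcal U$ be smooth, of unit speed, and straight on an interval $I$. Let $h=\phi\nu$, where $0\ne\phi\in C_c^\infty(I)$ and $\nu$ is a constant unit normal to the straight piece. If $[x,x+w]\subset I$, then
$$\Phi(\gamma+th)(x,w)=t\,W\Lambda(\phi'\nu)(x,w)+O(t^2).\tag{4}$$
The coefficient of $t$ is nonzero whenever $\phi'$ is not constant on $[x,x+w]$. At such points $\mathcal M(\gamma+th)=(c+o(1))|t|^q$ with $c>0$. If $q$ is not an even integer, this is not a polynomial plus $o(|t|^q)$. By Taylor's theorem it has no derivative of order $k\ge q$ at $0$. ∎

## 3. The positive part of Theorem 1

### 3.1. The case $p=1$

Since $\{d_\gamma,L-d_\gamma\}=\{\ell,L-\ell\}$, we have
$$d_\gamma^{-\alpha}=\ell^{-\alpha}+(L-\ell)^{-\alpha}-(L-d_\gamma)^{-\alpha}.$$
Integrating the last term in arclength coordinates gives
$$E=\widetilde E-2\int_{\mathbb T}\int_0^{1/2}\frac{v(x)v(x+w)}{(L-\ell(x,w))^\alpha}\,dw\,dx+2L^{2-\alpha}\int_{1/2}^1t^{-\alpha}dt .$$
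The first term is analytic by Theorem 2. The other two are analytic because $\gamma\mapsto v\in L^\infty$ is analytic and $L-\ell\ge\frac12\operatorname{ess\,inf}v>0$ for $w\le\frac12$.

### 3.2. Splitting off the antipodal pairs

Let $p>1$ and fix $\gamma_0\in\mathcal U$. For $\gamma\in\mathcal U$ put
$$g=\gamma/L,\qquad s(x)=\frac1L\int_0^xv .$$
Then $s$ induces a bi-Lipschitz homeomorphism of $\mathbb T$, and $d_\gamma(x,y)=L|s(y)-s(x)|_{\mathbb T}$.

At an antipodal pair we have $0<|g(y)-g(x)|<\frac12$. Indeed, equality on the right would force both arcs to be the same segment. By compactness, there are a small $\delta>0$ and a ball $\mathcal B\subset\mathcal U$ about $\gamma_0$ on which
$$|s(y)-s(x)|_{\mathbb T}\ge\tfrac12-2\delta\quad\Longrightarrow\quad4\delta\le|g(y)-g(x)|\le\tfrac12-4\delta .$$

The maps sending $\gamma$ to $g$, $g'$, $s-\mathrm{id}$, $s'$ and $1/s'$ are analytic with values in $A$ or $A^n$. After shrinking $\mathcal B$, Cauchy's estimates bound each of them, and each of their derivatives, on $\mathcal B$. Choose $b<1$ such that $\ell(x,b)\ge L/2$ for all $x$ and all $\gamma\in\mathcal B$.

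Take two smooth cutoffs with values in $[0,1]$:

- $\chi$ equals $1$ on $(-\infty,\frac12-2\delta]$ and $0$ on $[\frac12-\delta,\infty)$;
- $\chi_1$ is supported in $\{3\delta<|z|<\frac12-3\delta\}\subset\mathbb R^n$ and equals $1$ for $4\delta\le|z|\le\frac12-4\delta$.

Define
$$F(z,w)=\chi_1(z)\big(1-\chi(|w|)\big)G(z,|w|)\quad\text{on }[-\tfrac12,\tfrac12]^n\times[-\tfrac12,\tfrac12],$$
with $F=0$ where the cutoff factor vanishes. Extend $F$ periodically. By symmetry and scaling, on $\mathcal B$ we have
$$E=E_0+L^{2-\alpha p}\,T,\tag{5}$$
where
$$E_0=2\iint_\Omega\chi(\ell/L)\,\mathcal M(\gamma),\qquad T=\iint_{\mathbb T^2}F\big(g(y)-g(x),s(y)-s(x)\big)s'(x)s'(y)\,dx\,dy .$$

The map $\gamma\mapsto\chi(\ell/L)\in L^\infty(\Omega)$ is $C^\infty$. By Theorem 2, $E_0$ is $C^{k,\theta}$ whenever (II) holds. The positive part of Theorem 1 therefore follows from the next proposition.

**Proposition 6.** *$T$ is of class $C^{k,\theta}$ on $\mathcal B$ whenever (I) holds.*

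*Proof.* Write $e(t)=e^{2\pi it}$ and $\langle\xi\rangle=1+|\xi|$.

*Step 1: Fourier expansion.* On the support of $F$ we have $0<|z|<|w|$. So $F$ is smooth on $\mathbb T^n\times[-\frac12,\frac12]$, and it takes equal values at $w=\pm\frac12$. Integrating by parts twice in $w$ and repeatedly in $z$ gives
$$|\widehat F(\xi,m)|\le C_M\langle\xi\rangle^{-M}\langle m\rangle^{-2}\qquad(\xi\in\mathbb Z^n,\ m\in\mathbb Z)\tag{6}$$
for every $M$. The Fourier series converges absolutely, so
$$T=\sum_{\xi,m}\widehat F(\xi,m)\,|J_{\xi,m}|^2,\qquad J_{\xi,m}(\gamma)=\int_{\mathbb T}e(\xi\cdot g+ms)\,s'\,dx .$$
The derivative of the periodic function $e(\xi\cdot g+ms)$ has integral zero. Hence, for $m\ne0$,
$$J_{\xi,m}=-\frac1m\int_{\mathbb T}e(ms)\,e(\xi\cdot g)\,\xi\cdot g'\,dx.\tag{7}$$

*Step 2: a dyadic estimate.* Let $I_0=\{0\}$ and $I_j=\{m:2^{j-1}\le|m|<2^j\}$ for $j\ge1$. We claim that for complex-valued $u\in A$, $\gamma\in\mathcal B$ and $j\ge1$,
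$$\Big(\sum_{m\in I_j}\Big|\int_{\mathbb T}e(ms)\,u\,dx\Big|^2\Big)^{1/2}\le C2^{-j\sigma}\|u\|_A.\tag{8}$$
The integral equals $\widehat f(-m)$, where $f=(u/s')\circ s^{-1}$. Since $A$ is an algebra and $s$ is uniformly bi-Lipschitz, $[f]\le C\|u\|_A$.

For $m\in I_j$ and $2^{-j-2}\le y\le2^{-j-1}$, the number $|e(my)-1|$ is bounded below by an absolute positive constant. By Parseval's identity and $q\ge2$, the left side of (8) is at most $C\|f(\cdot+y)-f\|_{L^q}$. Raise this to the power $q$ and integrate over that interval against $y^{-1-\sigma q}dy$. This proves (8).

*Step 3: derivatives of the blocks.* Let $k\ge0$ be arbitrary and $\|h_1\|_X,\dots,\|h_k\|_X\le1$. Differentiating (7) gives
$$D^kJ_{\xi,m}[h_1,\dots,h_k]=\sum_{l=0}^km^{l-1}\int_{\mathbb T}e(ms)\,u_l\,dx,$$
where the $u_l$ do not depend on $m$.

Each $u_l$ is $e(\xi\cdot g)$ times a sum of products of $g'$ and variations of $g$, $g'$ and $s$. The coefficients are polynomials in $\xi$ of degree at most $k+1$. Since $\|e(\xi\cdot g)\|_A\le C\langle\xi\rangle$, we obtain $\|u_l\|_A\le C_k\langle\xi\rangle^{k+2}$. By (8),
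$$\Big(\sum_{m\in I_j}\big|D^kJ_{\xi,m}[h_1,\dots,h_k]\big|^2\Big)^{1/2}\le C_k\langle\xi\rangle^{k+2}\,2^{j(k-1-\sigma)}.$$
For $j=0$ this bound follows directly from the definition of $J_{\xi,0}$. Leibniz' rule and the Cauchy–Schwarz inequality now give
$$\sum_{m\in I_j}\big|D^k(|J_{\xi,m}|^2)[h_1,\dots,h_k]\big|\le C_k\langle\xi\rangle^{k+4}\,2^{j(k-2-2\sigma)}.$$
Let $T_j=\sum_\xi\sum_{m\in I_j}\widehat F(\xi,m)|J_{\xi,m}|^2$. By (6), $T_j$ is $C^\infty$ on $\mathcal B$, and
$$\sup_{\mathcal B}\|D^kT_j\|\le C_k\,2^{j(k-r_*)}\qquad\text{for all }j,k\ge0.\tag{9}$$

*Step 4: summation.* Let $k_1$ be the largest integer strictly below $r_*$. By (9), $T=\sum_jT_j$ is $C^{k_1}$. Let $\gamma_1,\gamma_2\in\mathcal B$ be at distance $t<\frac12$. Using (9) for $k_1$ and $k_1+1$,
$$\|D^{k_1}T(\gamma_1)-D^{k_1}T(\gamma_2)\|\le C\sum_{j\ge0}2^{j(k_1-r_*)}\min\{1,2^jt\}.$$
The sum is $O(t^{r_*-k_1})$ if $r_*\ne5$, and $O(t\log(1/t))$ if $r_*=5$. ∎

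## 4. Proof of Theorem 3

By Sections 2 and 3, both $E$ and $\widetilde E$ are $C^2$. It suffices to expand their difference along $\gamma+th$ and polarize.

Use a subscript $t$ for quantities of this curve. Let $z_t(x,w)$ be its chord vector and put $u_t=\ell_t-L_t/2$. The intrinsic distance is $L_t/2-|u_t|$. Therefore
$$(E-\widetilde E)(\gamma+th)=2\iint_{\{w\le1/2,\ u_t>0\}}\Big[G\big(z_t,\tfrac{L_t}2-u_t\big)-G\big(z_t,\tfrac{L_t}2+u_t\big)\Big]v_t(x)v_t(x+w)\,dw\,dx .$$
The domain lies in a strip $\frac12-C|t|\le w\le\frac12$. Uniformly on this strip,
$$u_t=w-\tfrac12+t\eta_h(x)+O(t^2),\qquad z_t=z(x)+O(t),\qquad v_t=1+O(t).$$
The function $G$ is smooth near the compact set of points $(z(x),\frac12)$. Put
$$c(x)=\partial_dG(z(x),\tfrac12)=2^{\alpha+1}\alpha p\,\big(|z(x)|^{-\alpha}-2^\alpha\big)^{p-1}.$$
The integrand is $-2c(x)u_t+O(t^2)$. Integrating in $w$ gives
$$(E-\widetilde E)(\gamma+th)=-2\int_{\mathbb T}c\,(t\eta_h)_+^2\,dx+O(|t|^3).$$
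Now $c(x+\frac12)=c(x)$ and $\eta_h(x+\frac12)=-\eta_h(x)$. So the right side equals $-t^2\int_{\mathbb T} c\,\eta_h^2\,dx+O(|t|^3)$, which proves both formulas. ∎

## 5. The negative part of Theorem 1

Let $p>1$, and suppose that $E$ is $C^{k,\theta}$ near some smooth curve $\gamma_*\in\mathcal U$. We prove (I) and (II). Put $x_1=0$ and $x_2=\frac12$.

### 5.1. A convenient base curve

**Lemma 7.** *$E$ is $C^{k,\theta}$ near a smooth unit-speed curve $\gamma_0\in\mathcal U$ that has the following properties for all small $a>0$.*

1. *There are unit vectors $\tau_1,\tau_2$ with $\gamma_0(x_i+x)=\gamma_0(x_i)+x\tau_i$ for $|x|\le2a$.*
2. *With $z_0=\gamma_0(x_2)-\gamma_0(x_1)$, there are unit vectors $\nu_i\perp\tau_i$ such that $\partial_dD_z^2G(z_0,\frac12)[\nu_1,\nu_2]\ne0$.*
3. *There is a smooth path $t\mapsto\gamma_t\in\mathcal U$ through $\gamma_0$, equal to $\gamma_0$ on both segments, whose arcs over $[0,\frac12]$ and $[\frac12,1]$ have lengths $\frac12+t$ and $\frac12-t$.*

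*Proof.* Dilations and smooth reparametrizations are linear automorphisms of $X$ that multiply $E$ by a constant. So we may assume that $\gamma_*$ has unit speed.

Neither half of $\gamma_*$ is straight. Hence there are smooth fields $V_1,V_2$, compactly supported in $(0,\frac12)$ and $(\frac12,1)$ respectively, along which the first variation of length is nonzero.

Put $z_0=\gamma_*(x_2)-\gamma_*(x_1)$. Since $p>1$, the radial function $\partial_dG(\cdot,\frac12)$ has nonzero radial derivative at $z_0$. Its Hessian there has a nonzero eigenvalue on $z_0^\perp$, so it is a nonzero bilinear form. The zero set of such a form has empty interior. We can thus choose $\nu_i$ and $\tau_i$ as in property 2, with $\tau_i$ arbitrarily close to $\gamma_*'(x_i)$.

We now make two modifications near $x_1,x_2$, away from the supports of $V_1,V_2$. First, a $C^2$-small change produces a smooth curve $\gamma$ with $\gamma(x_i)=\gamma_*(x_i)$ and $\gamma'(x_i)=\tau_i$. Second, with a cutoff $\zeta_0$ equal to $1$ near $0$, subtract
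$$\zeta_0\big((x-x_i)/\epsilon\big)\big(\gamma(x)-\gamma(x_i)-(x-x_i)\tau_i\big),\qquad i=1,2 .$$
This straightens the curve near $x_i$. It changes $\gamma'$ by $O(\epsilon)$ in $L^\infty$ and by $O(1)$ in the Lipschitz norm. So the change tends to $0$ in $C^{0,\beta}\subset A$ for $\sigma<\beta<1$.

These modifications change the two half-lengths arbitrarily little. By the inverse function theorem, adding $c_1(t)V_1+c_2(t)V_2$ with suitable small smooth $c_i$ makes them $\frac12\pm t$. Finally, apply to the whole path the smooth reparametrization that fixes $0$ and gives the curve at $t=0$ unit speed. It also fixes $\frac12$. ∎

### 5.2. Necessity of (I)

We place rapid oscillations on the two antipodal segments. The path $\gamma_t$ then shifts the antipodal correspondence between them.

Put
$$P(x,y,r)=-8\,D_z^2G\big(z_0+y\tau_2-x\tau_1,\tfrac12-r\big)[\nu_1,\nu_2].$$
Fix $a$ so small that the arguments of $G$ stay in $\{0<|z|<d\}$ on $[-a,a]^2\times[0,3a]$, and that $\partial_rP(x,x,0)\ne0$ for $|x|\le a$.

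*Step 1: the perturbations.* Fix $0\ne\zeta\in C_c^\infty(-a,a)$. Fix also $\tilde\zeta\in C_c^\infty(-2a,2a)$ with $\tilde\zeta=1$ on $[-a,a]$. Let $f_1,f_2$ be real trigonometric polynomials of mean zero with $\|f_i'\|_A\le\delta_0$, where $\delta_0$ is small. For $N\in\mathbb N$ set
$$\phi_i(x)=N^{-1-\sigma}\zeta(x)f_i(Nx),\qquad\psi_i(x)=\tilde\zeta(x)\int_0^x\Big(\sqrt{1-(\phi_i')^2}-1\Big).$$
For signs $\varepsilon=(\varepsilon_1,\varepsilon_2)\in\{\pm1\}^2$, define
$$h^\varepsilon(x_i+x)=\psi_i(x)\tau_i+\varepsilon_i\phi_i(x)\nu_i\qquad(|x|\le2a),$$
and let $h^\varepsilon=0$ elsewhere.

For $u\in A$, a change of variables gives
$$[u(N\cdot)]^q=N^{\sigma q}\int_{|y|<N/2}\frac{\|u(\cdot+y)-u\|_{L^q}^q}{|y|^{1+\sigma q}}\,dy\le CN^{\sigma q}\|u\|_A^q .$$
It follows that $\|h^\varepsilon\|_X\le C\delta_0$, with $C$ independent of $N,f_1,f_2$. Also $h^\varepsilon\to0$ in $C^1$ as $N\to\infty$.

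The speed of $\gamma_t+h^\varepsilon$ does not depend on $\varepsilon$, and it equals $1$ on $x_i+[-a,a]$. The two half-lengths are $L_N/2\pm(t-t_N)$, where $L_N\to1$ and $t_N\to0$ are independent of $t$ and $\varepsilon$. Define
$$Q_N(t)=\sum_\varepsilon\varepsilon_1\varepsilon_2\,E(\gamma_{t_N+t}+h^\varepsilon).$$

*Step 2: an exact formula.* The speed and the intrinsic distance are independent of the signs. The integrand of $E$ at a pair of points can therefore depend on $\varepsilon_i$ only if one of the two points lies in $x_i+[-a,a]$. Only pairs with one point in each of these intervals survive the alternating sum.

For $|x|,|y|,|t|\le a$, the intrinsic distance between $x_1+x$ and $x_2+y$ is $L_N/2-|t+y-x|$. The chord is
$$z_N+\varepsilon_2\phi_2(y)\nu_2-\varepsilon_1\phi_1(x)\nu_1,\qquad z_N=z_0+(y+\psi_2(y))\tau_2-(x+\psi_1(x))\tau_1 .$$
Writing the alternating sum as the integral of a mixed derivative gives, for small $t$ and large $N$,
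$$Q_N(t)=\iint\phi_1(x)\phi_2(y)\,P_N\big(x,y,|t+y-x|\big)\,dx\,dy,$$
where
$$P_N(x,y,r)=-2\iint_{[-1,1]^2}D_z^2G\Big(z_N+u_2\phi_2(y)\nu_2-u_1\phi_1(x)\nu_1,\tfrac{L_N}2-r\Big)[\nu_1,\nu_2]\,du_1du_2 .$$
As $N\to\infty$, $P_N\to P$ uniformly, together with the first two $r$-derivatives.

The second derivative of $|t|$ is twice the Dirac mass at $0$. Hence
$$Q_N''(t)=2\int\phi_1(x)\phi_2(x-t)\,\partial_rP_N(x,x-t,0)\,dx+\iint\phi_1(x)\phi_2(y)\,\partial_r^2P_N\big(x,y,|t+y-x|\big)\,dx\,dy.\tag{10}$$
This holds in distributions. It also holds classically, because the right side is continuous.

*Step 3: rescaling.* Let $R_N(t)=N^{2+2\sigma}Q_N''(t/N)$, and fix $t\in\mathbb R$. The contribution of the double integral in (10) is
$$\iint\zeta(x)\zeta(y)f_1(Nx)f_2(Ny)\,\partial_r^2P(x,y,|y-x|)\,dx\,dy+o(1).$$
It tends to $0$ by the Riemann–Lebesgue lemma, since the $f_i$ have mean zero. In the single integral, $f_1(Nx)f_2(Nx-t)$ converges weakly to its mean. Thus
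$$R_N(t)\to R(t):=c_0\int_{\mathbb T}f_1(x)f_2(x-t)\,dx,\qquad c_0=2\int\zeta(x)^2\,\partial_rP(x,x,0)\,dx\ne0.\tag{11}$$

*Step 4: the contradiction.* Suppose (I) fails. Replacing $(k,0)$ by $(k-1,1)$ if necessary, we may assume $\theta>0$. Then $k\ge4$.

On a small ball about $\gamma_0$, the derivatives of $E$ up to order $k$ are bounded and $D^kE$ is $\theta$-Hölder. Fix $\delta_0$ and $t_0>0$ small enough. Then, for all large $N$, the $\theta$-Hölder seminorm of $Q_N^{(k)}$ on $[-t_0,t_0]$ is at most a constant $C_0$. This constant is independent of $N,f_1,f_2$.

Let $\Delta_y$ be the forward difference with step $y$. For fixed $t,y$ and large $N$, rescaling gives
$$|\Delta_y^{k-1}R_N(t)|\le C_0\,N^{r_*-k-\theta}\,|y|^{k-2+\theta}.\tag{12}$$

Suppose first that $k+\theta>r_*$. Then (11) and (12) give $\Delta_y^{k-1}R=0$ for all $y$, so $R$ is a polynomial. This is false when $f_1=f_2$ is a small nonzero multiple of $\cos2\pi x$.

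In the remaining case, $r_*=5$, $\sigma=\frac12$ and $(k,\theta)=(4,1)$. Now (11) and (12) give $|R'''(0)|\le C_0$. Since $R'''(0)=c_0\int_{\mathbb T} f_1'f_2''$, homogeneity yields
$$\Big|\int_{\mathbb T}f_1'f_2''\,dx\Big|\le C\|f_1'\|_A\|f_2'\|_A\tag{13}$$
for all real trigonometric polynomials $f_1,f_2$.

We refute (13) with a lacunary sum, of the kind that shows $W^{1/2,q}\not\subset W^{1/2,2}$ for $q>2$; compare [MS]. Let
$$u_M(x)=\sum_{j=1}^M2^{-j/2}e(2^jx).$$
Then $\|u_M\|_\infty\le C$ and
$$|u_M(x+y)-u_M(x)|\le C\sum_{j=1}^M2^{-j/2}\min\{1,2^j|y|\}\le C\min\{|y|^{1/2},2^{M/2}|y|\}.$$
Integrating the $q$-th power against $|y|^{-1-q/2}$ gives $\|u_M\|_A\le CM^{1/q}$.

Choose $f_1'=\operatorname{Re}u_M$ and $f_2'=\operatorname{Im}u_M$. The left side of (13) is $\pi M$, and the right side is at most $CM^{1/p}$. Since $p>1$, this is impossible for large $M$. This proves (I).

### 5.3. Necessity of (II)

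Apply the splitting (5) at the curve $\gamma_0$ of Lemma 7. Since (I) holds, Proposition 6 shows that $E_0$ is $C^{k,\theta}$ near $\gamma_0$.

Suppose (II) fails. Then $q$ is not an even integer, and either $k\ge q$ or $k+\theta>q$. In both cases Taylor's theorem gives, for every $h\in X$,
$$E_0(\gamma_0+th)=\text{a polynomial in }t+o(|t|^q).\tag{14}$$

Take $h=\phi\nu_1$ with $0\ne\phi\in C_c^\infty(-a,a)$. Since $\gamma_0$ and $h$ are smooth, we may use Lemma 4 in setting (C) with $\beta=1$. Writing $\Phi_t=\Phi(\gamma_0+th)$, we get
$$E_0(\gamma_0+th)=2\iint_\Omega w^{(2-\alpha)p}\,\chi(\ell_t/L_t)\,|\Phi_t|_H^q\,dw\,dx .$$
The weight is integrable because $\alpha p<2p+1$.

Let $\Theta_{x,w}(t)$ be the even part, in $t$, of $\chi(\ell_t/L_t)|\Phi_t|_H^q$ at $(x,w)$. By Lemmas 4 and 5, these functions are bounded in $C^{k_0,\theta_0}$ on a fixed interval about $0$, uniformly in $(x,w)$. Let $\Pi_{x,w}$ be the Taylor polynomial of $\Theta_{x,w}$ of order $k_0$. Its coefficients are uniformly bounded, and so is the quotient
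$$|t|^{-q}\big(\Theta_{x,w}(t)-\Pi_{x,w}(t)\big).$$
We compute the limit of this quotient as $t\to0$.

- If $\Phi_0(x,w)\ne0$, then $\Theta_{x,w}$ is smooth and even near $0$. The remainder is $O(|t|^j)$, where $j$ is the least even integer above $k_0$. Since $q$ is not an even integer, $j>q$, and the limit is $0$.
- If $\Phi_0(x,w)=0$, then $\Pi_{x,w}=0$. The limit is $\chi(w)|\dot\Phi_0(x,w)|_H^q$, where $\dot\Phi_0=\partial_t\Phi_t|_{t=0}$.

By dominated convergence, the even part of $E_0(\gamma_0+th)$ is a polynomial plus $c|t|^q+o(|t|^q)$, where
$$c=2\iint_{\{\Phi_0=0\}}w^{(2-\alpha)p}\,\chi(w)\,|\dot\Phi_0|_H^q\,dw\,dx .$$
By (4), $c>0$. This contradicts (14), because $|t|^q$ is not a polynomial plus $o(|t|^q)$. Hence (II) holds, and Theorem 1 is proved. ∎
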